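# Power-of-d load balancing can synchronize queues: a counterexample to the asymptotic independence ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bramson, Lu and Prabhakar postulated that under "join the shortest of $d$ queues", for any job-size distribution and any local service discipline, the stationary queues become independent as the number of servers grows. We disprove this for every $d\ge2$ and at arbitrarily small loads. The job sizes are a mixture of two exponentials. The discipline is work-conserving and uses only attained service. In equilibrium, a positive fraction of the queues oscillate together.

## 1. The problem and the result

The SQ($d$) system has $n$ unit-speed servers. Jobs arrive as a Poisson process of rate $\alpha n$, with $\alpha<1$, and have i.i.d. sizes of mean one. Each job samples $d$ distinct servers uniformly and joins the one holding the fewest jobs, with ties broken uniformly. All servers run the same *local* discipline, meaning that a server allocates its effort using only the state of its own queue.

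The **ansatz** of Bramson, Lu and Prabhakar [3, 4] asserts that, for every such system in equilibrium, any fixed number of queues become independent as $n\to\infty$. It is the basis of the cavity method for load balancing.

**Previous results.** The ansatz holds for exponential sizes [10, 14, 18]. It is proved in [4] for FIFO with decreasing hazard rate, and for loads below a threshold that depends on the second moment of the sizes. Van Houdt [17] proved global attraction for related FIFO models with hyperexponential sizes. For routing by workload instead of queue length, independence holds very generally [4, 16]. Oscillating mean-field limits are known for a different model, a closed multiclass network at high load [15]. To my knowledge, no counterexample to the ansatz was known.

**The discipline.** Fix an integer $K$ and a number $\theta>0$. Call a job *fresh* if its attained service is $0$, *active* if it lies in $(0,\theta)$, and *old* if it is at least $\theta$. The discipline $\mathrm{FB}(K,\theta)$ is as follows.

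1. If there are active jobs, they share the server equally.
2. Otherwise, if there are at least $K$ fresh jobs or there is no old job, all fresh jobs start service together.
3. Otherwise, the old jobs share the server equally.

This is a gated foreground–background discipline [11] in which background work is interrupted only when $K$ jobs are waiting. Threshold switching of this kind is classical [2].

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $\mathfrak u$ be its uniform law, and let $\mathcal P$ be the compact space of probability measures on $\mathbb T$. We metrize weak convergence using Fourier coefficients:
$$D(\nu,\tilde\nu)^2=\sum_{k\ne0}k^{-2}\,|\widehat{\nu}_k-\widehat{\tilde\nu}_k|^2 .$$
Given queue lengths $Q_1,\dots,Q_n$, let $\mu\in\mathcal P$ be the empirical law of $2\pi Q_i/K$ over the servers with $1\le Q_i\le K$. Set $\mu=\mathfrak u$ if there are none. Let $\mathcal W$ be the set of measures $e^g\mathfrak u$ for which $g$ is a nonconstant $2\pi$-periodic solution of $g''=3(1-e^g)$.

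**Theorem.** *Let $d\ge2$ and $\epsilon>0$. There exist $K$ and $\alpha_0>0$ with the following property. For every load $\alpha\in(0,\alpha_0)$ there are $\theta>0$ and a mean-one mixture of two exponential laws such that SQ($d$) with discipline $\mathrm{FB}(K,\theta)$ has a unique stationary law for each $n\ge d$, and under these laws*

$$\text{(a)}\qquad \liminf_{n\to\infty}\ \sum_{j=1}^K\operatorname{Cov}\big(1_{\{Q_1=j\}},1_{\{Q_2=j\}}\big)>0,$$

$$\text{(b)}\qquad \liminf_{n\to\infty}\ \mathbb P\big(D(\mu,\mathcal W)<\epsilon\big)\ge1-\epsilon .$$

By (a), independence fails along every subsequence, already for two queue lengths. Part (b) gives the shape of the collective oscillation.

Mixtures of exponentials have decreasing hazard rate, so the same input under FIFO does satisfy the ansatz. A single exponential could not work, since every work-conserving size-blind discipline then gives the classical queue-length chain. The theorem does not decide the ansatz for FIFO or processor sharing with general sizes.

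**Mechanism and method.** Most jobs will be tiny and a few will be long. A server with an active long job builds up a long queue. A server with one old job counts arrivals modulo $K$: its queue length runs through $1,2,\dots,K,1,\dots$. Such servers are clocks. A clock slightly behind another has a shorter queue, receives more arrivals, and tends to catch up.

We use the idea of Budhiraja and Friedlander [6]. They write the empirical measure of the queues as an $\ell^2$-valued semimartingale, control its drift by a Lipschitz estimate valid on a restricted set, and compute the bracket of its martingale part. This gives them a finite-horizon central limit theorem. We apply the same decomposition to the clocks, in Fourier coordinates and in a rotating frame.

The resulting bracket bound is uniform in $K$. It lets us compare exponential costs, in the spirit of Freidlin and Wentzell [7], and show that creating synchrony is cheaper than destroying it. The rotating frame and the free energy used below come from the theory of coupled oscillators [1, 12].

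## 2. A limiting equation on the circle

Densities, norms and unlabelled integrals on $\mathbb T$ refer to $\mathfrak u$. Primes denote spatial derivatives, $\langle\nu,f\rangle=\int f\,d\nu$, and $R_y$ is rotation by $y$.

Let $S$ be the odd periodic function with $S(y)=\pi-y$ on $(0,2\pi)$ and $S(0)=0$. Put
$$v_\nu(x)=\int S(y-x)\,\nu(dy).$$
Then $|v_\nu|\le\pi$, $\int v_\nu=0$ and $D(\nu,\tilde\nu)=\|v_\nu-v_{\tilde\nu}\|_2$. Also $v_\nu'=1-\nu$ as distributions. For smooth $\varphi$,
$$\langle\nu,v_\nu\varphi\rangle=\tfrac12\iint(\varphi(x)-\varphi(y))S(y-x)\,\nu(dx)\nu(dy)=\int\big(v_\nu\varphi+\tfrac12v_\nu^2\varphi'\big).\tag{1}$$
The first equality uses oddness. Its kernel is continuous, so the expression is continuous in $\nu$. The second equality holds for smooth densities by integration by parts, and in general by continuity.

A *control* is a function $b(s,x)$ with $|b|\le2$ that is smooth on $[0,1]\times\mathbb T$ and zero for $s>1$. We consider continuous paths in $\mathcal P$ satisfying, for all smooth $f$,
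$$\langle\nu_s-\nu_0,f\rangle=\int_0^s\big\langle\nu_t,\ f''+(3v_{\nu_t}+b(t,\cdot))f'\big\rangle\,dt.\tag{2}$$

**Lemma 1.** *For each $\nu\in\mathcal P$, equation (2) has a unique solution $\Phi^b_s\nu$ starting at $\nu$, and it is jointly continuous in $(s,\nu)$. The semiflow $\Phi=\Phi^0$ commutes with rotations and has smooth positive densities for $s>0$. The density of $\Phi_1\nu$ depends continuously on $\nu$ in the uniform norm.*

*Proof.* By (1), $v=v_{\nu_s}$ satisfies, up to a spatial constant,
$$\partial_sv=v''+3v-\tfrac32(v^2)'+b-(bv)'+b'v.\tag{3}$$
For $b=0$ this is the Burgers–Sivashinsky equation [9].

Given two solutions, put $z=v-\tilde v$ and $y=(\frac32(v+\tilde v)+b)z$. For $k\neq0$,
$$\partial_s\hat z_k=(3-k^2)\hat z_k-ik\hat y_k+\widehat{(b'z)}_k,\qquad\text{so}\qquad \partial_s|\hat z_k|^2\le7|\hat z_k|^2+|\hat y_k|^2+|\widehat{(b'z)}_k|^2 .$$
Since $|v|,|\tilde v|\le\pi$, we have $\|y\|_2\le(3\pi+2)\|z\|_2$. Integrate in time, sum over $k$ and apply Gronwall's lemma. This gives $D(\nu_s,\tilde\nu_s)\le e^{C_bs}D(\nu_0,\tilde\nu_0)$, hence uniqueness, continuous dependence and, for $b=0$, rotation equivariance.

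The rest is standard parabolic theory. A smooth positive initial density has a local classical solution. It stays positive by the maximum principle, so $|v|\le\pi$ and the solution is global. General initial data follow by approximation, using the estimate just proved and (1).

For $b=0$, iterate heat-kernel smoothing in Duhamel's formula for (3), starting from $|v|\le\pi$. This bounds every derivative of $v$ at each positive time, uniformly in $\nu$. The strong maximum principle gives positivity, and Arzelà–Ascoli gives the last assertion. ∎

For a continuous density $p$ define
$$F(p)=\int p\log p-\tfrac32\int v_p^2,\qquad V(\nu)=F(\Phi_1\nu).$$
By Lemma 1, $V$ is continuous and rotation invariant on $\mathcal P$. Also $V(\mathfrak u)=0$.

**Lemma 2.**

1. *$V(\Phi_1\nu)\le V(\nu)$, with equality only if $\Phi_1\nu\in\mathcal W\cup\{\mathfrak u\}$.*
2. *There is an open rotation-invariant set $\mathcal O\subset\mathcal P$ with $\mathfrak u\notin\overline{\mathcal O}$ and $\Phi_1(\overline{\mathcal O})\subset\mathcal O$, which has the following property. For every $\eta\in(0,\frac12]$ there are a control with $|b|\le4\eta$ and an integer $T\ge1$ such that $\Phi_T^b\mathfrak u\in\mathcal O$.*

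*Proof.* For $b=0$ write $\partial_sp=-J'$, where $J=3vp-p'$. Then $\partial_sv=J-\int J$, and
$$\frac{d}{ds}F(p)=\int\Big(\frac{p'}p-3v\Big)J=-\int\frac{J^2}{p}.$$
If $J=0$, then $g=\log p$ satisfies $g'=3v$, and hence $g''=3(1-e^g)$. This proves part 1.

Next we show that $\mathcal W$ is finite up to rotations. A $2\pi$-periodic solution $g$ has $\int e^g=1$ and $g'=3v_{e^g}$. Thus $g$ vanishes somewhere and $|g|\le3\pi^2$. After a rotation, $g$ is the solution $g_A$ with $g_A(0)=A$ and $g_A'(0)=0$. For every real $A$, this solution exists globally by conservation of energy. It is $2\pi$-periodic exactly when
$$(g_A(2\pi)-A)^2+g_A'(2\pi)^2=0 .$$
The left side is real analytic on $\mathbb R$ and its zero set is bounded. So it has finitely many zeros.

We may therefore choose $c_*<0$ such that $F$ takes no value in $[c_*,0)$ on $\mathcal W\cup\{\mathfrak u\}$. Put $\mathcal O=\{V<c_*\}$. Then $\mathfrak u\notin\overline{\mathcal O}$, and part 1 gives $\Phi_1(\overline{\mathcal O})\subset\mathcal O$.

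For $s\le1$ let
$$p_s(x)=1+\eta s\cos x,\qquad b(s,x)=\eta\sin x\,\Big(3s-\frac{1+s}{p_s(x)}\Big).$$
Then $|b|\le4\eta$, $v_{p_s}=-\eta s\sin x$, and $(3v_{p_s}+b)p_s=-\eta(1+s)\sin x$. Hence $p_s$ solves (2), starting from $\mathfrak u$. Moreover,
$$F(p_1)\le\int(p_1-1)^2-\tfrac32\int v_{p_1}^2=-\eta^2/4 .$$
So $V(\Phi_kp_1)$ decreases to a negative limit $\ell$. Any limit point $\nu$ of the sequence $\Phi_kp_1$ satisfies $V(\nu)=V(\Phi_1\nu)=\ell$. By part 1, $\ell$ is a value of $F$ on $\mathcal W$, so $\ell<c_*$. Thus $\Phi_T^b\mathfrak u=\Phi_{T-1}p_1\in\mathcal O$ for large $T$. ∎

The queueing system will produce one additional, rapidly oscillating, drift term. Let $\chi$ be periodic with $\chi(x)=x-\pi$ on $(0,2\pi]$, and set
$$w_{\nu,y}(x)=\langle\nu,\chi(\cdot+y)\rangle-\chi(x+y).$$

**Lemma 3 (averaging).** *Given $T$, a control $b$ and $\gamma>0$, there are $L\in\mathbb N$ and $\varepsilon>0$ with the following property. Let $\omega\ge1/\varepsilon$, and let $(\nu_s)_{s\le T}$ be a measurable path in $\mathcal P$. Suppose that*
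$$\Big|\langle\nu_s-\nu_0,f\rangle-\int_0^s\big\langle\nu_t,\ f''+(3v_{\nu_t}+b+3w_{\nu_t,\omega t})f'\big\rangle dt\Big|\le\varepsilon\tag{4}$$
*for all $s\le T$ and all $f\in\{\cos kx,\sin kx:1\le k\le L\}$. Then $\sup_{s\le T}D(\nu_s,\Phi^b_s\nu_0)\le\gamma$.*

*Proof.* Otherwise there are counterexamples $\nu^j$ with $L_j\to\infty$, $\varepsilon_j\to0$ and $\omega_j\to\infty$. For fixed $f$ the integrands in (4) are uniformly bounded. By Arzelà–Ascoli and a diagonal argument, a subsequence converges uniformly in $D$ to a continuous path $\nu$.

Let $\varphi$ be continuous and $\zeta$ Riemann integrable on $\mathbb T$. We claim that
$$\langle\nu^j_t,\varphi\,\zeta(\cdot+\omega_jt)\rangle\ \longrightarrow\ \langle\nu_t,\varphi\rangle\int\zeta\qquad\text{weakly in }L^2([0,T]).$$
For $\zeta=e^{ikx}$ this follows from uniform convergence and the Riemann–Lebesgue lemma. For general $\zeta$, reduce to $\varphi\ge0$ and squeeze $\zeta$ between trigonometric polynomials with nearly equal integrals.

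Since $\int\chi=0$ and $\langle\nu^j_t,f'\rangle$ converges uniformly, the $w$-term in (4) tends to zero. The other terms converge by (1). So $\nu$ solves (2). By Lemma 1, both $\nu^j_s$ and $\Phi^b_s\nu^j_0$ converge uniformly to $\nu_s$, a contradiction. ∎

## 3. The queues as clocks

### Parameters and construction

We change the unit of time. Jobs now arrive at rate $\Lambda n$. A job is *long* with probability $\lambda/\Lambda$, and then its size is exponential with mean $1$. Otherwise it is *short*, with exponential size of mean $\sigma$. The discipline does not see these labels. Set
$$h=\frac{2\pi}K,\quad \delta=\frac{3\pi h}{d-1},\quad\theta=\log\frac1\delta,\quad\lambda=\frac{\alpha-\Lambda\sigma}{1-\sigma},\quad m=\alpha\delta n,\quad\tau=\frac{2}{h^2d\alpha^{d-1}\Lambda}.$$
The load is $\lambda+(\Lambda-\lambda)\sigma=\alpha$. Rescaling time, sizes and $\theta$ restores mean size one.

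We first choose $K$ large, then $\alpha$ small, then $\Lambda$ large, then $\sigma$ small. **All of these are fixed before $n\to\infty$.** We always assume $h,\delta\le\frac12$, $d\alpha<1$ and $1-h\le\lambda/\alpha\le1$. From now on, $C$ and the constants in $O(\cdot)$ depend only on $d$.

Let $q_i^>$ and $q_i^=$ be the fractions of queues longer than queue $i$ and of the same length as queue $i$. Server $i$ receives jobs at rate $\Lambda r_i$, where $0\le r_i\le d$ and $\sum_ir_i=n$. Breaking ties by independent uniform labels gives
$$r_i=d\int_0^1(q_i^>+yq_i^=)^{d-1}dy+O(1/n).\tag{5}$$

Construct the system from independent Poisson processes $\Pi_i$ on $\mathbb R$, each of rate $d\Lambda$ and marked with job types and sizes. Server $i$ accepts a point of $\Pi_i$ with probability $r_i/d$. Its workload is at most that of the *dominating queue* that accepts all of $\Pi_i$.

The dominating queues are independent M/G/1 queues of load $d\alpha<1$. So the system regenerates at the empty state, with finite mean cycle length. It has a unique stationary law, which is exchangeable. We work with the stationary process.

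### Reduction to counters

*Scaled time* $s$ means real time $s\tau$. Write $Q_i(s)$ and $\mu_s$ for the values at scaled time $s$. Define
$$I=\{i:1\le Q_i(0)\le K\},\qquad M=|I|,\qquad B=\#\{i:Q_i(0)>K\}.$$
For $i\in I$, let $A_i(s)$ count the arrivals in scaled time $(0,s]$ that join server $i$ and find it nonempty. Let $\tilde Q_i(s)\in\{1,\dots,K\}$ be congruent to $Q_i(0)+A_i(s)$ modulo $K$.

Call server $i$ *faithful* at $s$ if one of the following holds:

- $Q_i(0)=Q_i(s)=0$;
- $i\in I$ and $Q_i(s)=\tilde Q_i(s)$;
- $Q_i(0)>K$ and $Q_i(s)>K$.

Let $U(s)$ be the number of servers that are not faithful at $s$.

**Lemma 4.** *There is $\alpha_0(d,K)>0$ such that the following holds for every $\alpha<\alpha_0$ and $T\ge1$. If $\Lambda$ is large enough and then $\sigma$ is small enough, then for all large $n$,*
$$\sup_{s\le T}\mathbb P(U(s)>h^2m)\le e^{-m},\qquad\mathbb P(|M-M^*|+|B-B^*|>h^2m)\le e^{-m}.$$
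*Here $M^*$ and $B^*$ are Poisson variables with means $\lambda\delta n$ and $\lambda(1-\delta)n$.*

*Proof.* Fix $s\le T$. In this proof intervals refer to real time. Take $\Lambda$ so large that $T\tau<\alpha/4$.

Call a long point at time $-a\le0$, of size $\xi$, *alive* if $\xi>a$. Let $M^*$ and $B^*$ count the accepted alive points with $a\ge\theta$ and with $a<\theta$, respectively. Accepted long jobs form a Poisson process of rate $\lambda n$ with independent exponential sizes. So $M^*$ and $B^*$ have the stated laws.

*Step 1: regular servers.* Let $W_i$ be the interval from the start of the $i$th dominating queue's busy period in progress at time $0$ up to time $T\tau$. If that queue is empty at time $0$, let $W_i=[0,T\tau]$. Every job present at server $i$ during $W_i$ arrived in $W_i$, and so did every alive point of $\Pi_i$.

For a small $\iota\in(0,\alpha/4)$, call $i$ *regular* if all of the following hold.

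- **(R1)** $\Pi_i$ has at most one long point in $W_i$.
- **(R2)** If there is such a point, at time $-a$ and of size $\xi$, then $a>\alpha$, $|a-\theta|>\alpha$ and $|a-\xi|>\alpha$.
- **(R3)** The points of $\Pi_i$ in $[-\iota,T\tau]$ are at distance more than $\iota$ from each other, from $0$ and from $s\tau$.
- **(R4)** The short points of $\Pi_i$ in $W_i$ have total size less than $\iota$.

Regularity depends only on $\Pi_i$, so these events are independent.

The expected number of long points with $|a|\le\alpha$, $|a-\theta|\le\alpha$ or $|a-\xi|\le\alpha$ is at most $6d\alpha^2$. Choose $\iota$ so that (R3) fails with probability at most $\alpha^2$, uniformly in $s$.

The age of the dominating busy period maximizes, over $t\ge0$, the work arriving in $[-t,0]$ minus $t$. As $\sigma\to0$, the short work in $[-t,0]$ divided by $1+t$ tends to zero, uniformly in $t$, in probability. So the elapsed busy period and its long points converge in law to those of a stationary M/M/1 queue of load $d\alpha$. In that queue, the current busy period has had at least two arrivals with probability
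$$d\alpha-\frac{d\alpha(1-d\alpha)}{1+d\alpha}\le2d^2\alpha^2.$$
The probability of (R4) also tends to one. Hence, for small $\sigma$,
$$\mathbb P(i\text{ is not regular})\le C\alpha^2.$$

Let $N_i$ be the number of alive points of $\Pi_i$, which is Poisson with mean $d\lambda$. Put $Y_i=(1+N_i)1_{\{i\text{ not regular}\}}$. The $Y_i$ are i.i.d., and for $z>0$,
$$\mathbb Ee^{zY_i}\le1+Ce^{2z}\alpha^2+\mathbb E[e^{z(1+N_i)};N_i\ge2]\le1+C_z\alpha^2,$$
where $C_z$ depends only on $d$ and $z$. Take $z=6/h^2$, and take $\alpha_0$ with $C_z\alpha_0\le\delta$. Then
$$\mathbb P\Big(\sum_iY_i>h^2m/2\Big)\le e^{-3m+C_z\alpha^2n}\le e^{-2m}.\tag{6}$$

*Step 2: starved servers.* Call a server *starved* if it receives fewer than $K$ jobs in $[-\alpha/2,0]$. Here we use the original description of the routing.

Fix a set of $\lceil h^2m/4\rceil$ servers. The number of arrivals in $[-\alpha/2,0]$ whose $d$ samples all lie in this set is Poisson. For large $n$ its mean is at least $c\Lambda n$, where $c=c(d,K,\alpha)>0$. If the whole set is starved, this number is at most $Kn$. A union bound gives, for large $\Lambda$,
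$$\mathbb P(\text{at least }h^2m/4\text{ servers are starved})\le2^ne^{Kn-c\Lambda n/2}\le e^{-2n}.\tag{7}$$

*Step 3: a regular server that is not starved is faithful.* By (R4), its total effort on short jobs during $W_i$ is less than $\iota$, and no short job becomes old. There are three cases.

*Case A: it accepted no alive point.* By (R2), any long job it accepted in $W_i$ left before time $-\alpha+\iota<-\iota$. Suppose it were nonempty at time $0$ or $s\tau$. By (R3), it would have been serving short jobs throughout the preceding $\iota$ units of time. This contradicts (R4), so $Q_i(0)=Q_i(s)=0$.

*Case B: it accepted an alive point with $a<\theta$.* By (R2) and (R4), this job is active throughout $[-\alpha/2,T\tau]$. All jobs arriving in that interval stay fresh. Since the server is not starved, $Q_i(0)>K$ and $Q_i(s)>K$.

*Case C: it accepted an alive point with $a\ge\theta$.* By (R2) and (R4), this job is present and old throughout $[-\alpha/2,T\tau]$. Let $t$ be $0$, $s\tau$, or an arrival time at this server between them. There is no arrival in $[t-\iota,t)$, and by (R4) the old job is served at some moment in that interval. From that moment until $t$, the server holds one old job, no active job, and $j\le K-1$ fresh jobs.

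An arrival raises $j$ by one. If $j$ reaches $K$, all $K$ fresh jobs become active, and they have all left by the next such time $t$. Thus $i\in I$ and $Q_i(s)=\tilde Q_i(s)$.

In each case the server is faithful and contributes equally to $(M,B)$ and $(M^*,B^*)$. So both $U(s)$ and $|M-M^*|+|B-B^*|$ are at most $\sum_iY_i$ plus twice the number of starved servers. Now apply (6) and (7). ∎

From now on the parameters are chosen as in Lemma 4, with an integer horizon $T$.

Let $G$ be the event that $U(s)\le h^2m$ for $s=1,\dots,T$ and for all $s\in[0,T]$ outside a set of Lebesgue measure at most $1/n$. For $\beta\in(0,\frac12]$, let
$$H_\beta=\{|M/m-1|\le\beta,\ |B/(\alpha n)-1|\le\beta\}.$$
This event is determined at time $0$. Apply Lemma 4, Markov's inequality and the Poisson Chernoff bound. For $K$ large in terms of $d$ and $\beta$, and all large $n$,
$$\mathbb P(G^c)\le T(n+1)e^{-m}\le e^{-m/2},\qquad\mathbb P(H_\beta^c)\le5e^{-\beta^2m/12}.\tag{8}$$

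## 4. The semimartingale decomposition

For $i\in I$ let $x_i(s)=h\tilde Q_i(s)\in(0,2\pi]$. Define
$$\kappa=\Big(\frac B{\alpha n}\Big)^{d-1},\qquad\omega=\frac{2\kappa}h+3\pi,\qquad\psi_i(s)=x_i(s)-\omega s\pmod{2\pi}.$$
Let $\nu_s$ be the empirical law of $(\psi_i(s))_{i\in I}$. On $H_\beta$ we have $\nu_0=\mu_0$, and
$$D(\mu_s,R_{\omega s}\nu_s)\le Ch^2\quad\text{whenever }U(s)\le h^2m,\tag{9}$$
because the two measures then differ by $O(h^2)$ in total variation.

### Intensities

We use the natural filtration of the system. In scaled time, $A_i$ has intensity
$$\rho_i=\frac{2r_i}{h^2d\alpha^{d-1}}1_{\{Q_i>0\}},$$
with left limits understood. Let $\Gamma_i^>$ and $\Gamma_i^=$ be the fractions of $j\in I$ with $x_j>x_i$ and with $x_j=x_i$. Put $\Gamma_i=\Gamma_i^>+\frac12\Gamma_i^=$, and define $e_i$ by
$$\rho_i=\frac{2\kappa}{h^2}+\frac{6\pi\Gamma_i+e_i}{h}.\tag{10}$$

Suppose that $H_\beta$ holds, $U(s)\le h^2m$, and $n$ is large. At most $4\alpha n$ servers are then nonempty. By (5), $\rho_i\le C/h^2$ and $|e_i|\le C/h$ for all $i\in I$.

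If $i\in I$ is faithful, then
$$\frac{q_i^>+yq_i^=}{\alpha}=\frac B{\alpha n}+\delta\Big(\frac Mm(\Gamma_i^>+y\Gamma_i^=)+O(h^2)\Big).$$
Expanding (5) and using $(d-1)\delta=3\pi h$ gives
$$\frac{r_i}{d\alpha^{d-1}}=\kappa+3\pi h\big(\Gamma_i+O(\beta+h)\big).$$
So $e_i=O(\beta+h)$ for faithful $i$. The unfaithful servers contribute $O(h)$ to the average of $|e_i|$.

At all other times, $\rho_i$ and $e_i$ are bounded independently of $n$. Hence on $G\cap H_\beta$, for $1\le T'\le T$ and large $n$,
$$\frac1M\sum_{i\in I}\int_0^{T'}|e_i|\,ds\le CT'(\beta+h),\qquad\sum_{i\in I}\int_0^{T'}\rho_i\,ds<\frac{C_1T'm}{h^2},\tag{11}$$
where $C_1$ depends only on $d$.

### A change of measure

Let $s_*$ be the first time at which $\sum_{i\in I}\int_0^s\rho_i$ reaches $C_1m/h^2$. By (11), $s_*>1$ on $G\cap H_\beta$. For a control $b$, put
$$y_i(s)=\tfrac h2\,b(s,\psi_i(s-))1_{\{s\le s_*\}},\qquad \mathcal L(y)=\exp\sum_{i\in I}\Big(\int_0^1\log(1+y_i)\,dA_i-\int_0^1y_i\rho_i\,ds\Big).$$
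Let $d\mathbb P^b=\mathcal L(y)\,d\mathbb P$, so that $\mathbb P^0=\mathbb P$. The intensities are bounded and $|y_i|\le\frac12$. By Girsanov's theorem for point processes [5], $\mathbb P^b$ is a probability measure, it agrees with $\mathbb P$ up to time $0$, and it gives $A_i$ the intensity $\rho_i^b=(1+y_i)\rho_i$.

We have $\mathcal L(y)^2=\mathcal L(2y+y^2)\exp(\sum_i\int y_i^2\rho_i)$, and $\mathcal L(2y+y^2)$ has mean one. The definition of $s_*$ and Cauchy–Schwarz therefore give, for every event $E$,
$$\mathbb P^b(E)\le\exp\big(C_1\|b\|_\infty^2m/8\big)\,\mathbb P(E)^{1/2}.\tag{12}$$

### Tracking the limiting equation

Let $\mathcal E(T',b,\gamma)$ be the event that
$$D(\mu_s,R_{\omega s}\Phi^b_s\mu_0)\le\gamma$$
for $s=T'$ and for all $s\in[0,T']$ outside a set of measure at most $1/n$.

**Proposition 5.** *Given an integer $T'\ge1$, a control $b$ and $\gamma>0$, there are $\beta,c>0$ and $K_0$, depending only on $(d,T',b,\gamma)$, such that the following holds. If $K\ge K_0$ and the parameters are as in Lemma 4 with $T\ge T'$, then for all large $n$,*
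$$\mathbb P^b\big((G\cap H_\beta)\setminus\mathcal E(T',b,\gamma)\big)\le e^{-cm}.$$

It is essential that $c$ does not depend on $K$.

*Proof.* Take $L$ and $\varepsilon$ from Lemma 3 for $(T',b,\gamma/2)$, and let $f$ be one of its $2L$ test functions. Work on $H_\beta$. A jump of $A_i$ advances $\psi_i$ by $h$ modulo $2\pi$. So
$$\langle\nu_s-\nu_0,f\rangle=\int_0^s\frac1M\sum_{i\in I}\Big[\rho_i^b\big(f(\psi_i+h)-f(\psi_i)\big)-\omega f'(\psi_i)\Big]dt+Z^f_s,\tag{13}$$
where $Z^f$ is a $\mathbb P^b$-martingale.

*The drift.* On $G\cap H_\beta$, formula (10) gives
$$\rho^b_i=\frac{2\kappa}{h^2}+\frac{6\pi\Gamma_i+b(t,\psi_i)+O(\beta+h+|e_i|)}h .$$
By Taylor's formula, the square bracket in (13) equals
$$f''(\psi_i)+\big(6\pi(\Gamma_i-\tfrac12)+b(t,\psi_i)\big)f'(\psi_i)+O\big(L^3(\beta+h+|e_i|)\big).$$
For $|y|<2\pi$ we have $\pi\operatorname{sgn}y=S(y)+y$. Therefore
$$6\pi(\Gamma_i-\tfrac12)=\frac3M\sum_{j\in I}\pi\operatorname{sgn}(x_j-x_i)=3v_{\nu_t}(\psi_i)+3w_{\nu_t,\omega t}(\psi_i).$$
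By (11), the integral in (13) differs from the integral in (4) by at most $CL^3T'(\beta+h)$. Choose $\beta$ and $K_0$ so that this is at most $\varepsilon/2$. Increase $K_0$ so that (8) holds, $\omega\ge1/\varepsilon$ on $H_\beta$, and the bound in (9) is at most $\gamma/2$.

*The martingale.* The $A_i$ have no common jumps. The jumps of $Z^f$ have size at most $Lh/M\le L/m$. By (11), on $G\cap H_\beta$,
$$\langle Z^f\rangle_{T'}\le\Big(\frac{Lh}M\Big)^2\sum_{i\in I}\int_0^{T'}\rho^b_i\,ds\le\frac{CL^2T'}m .$$
The factors of $h$ have cancelled.

We use the martingale Bernstein inequality [8, Lemma 2.1]. If $Z_0=0$ and the jumps of $Z$ are bounded by $a$, then
$$\Pr\Big(\sup_{s\le T'}|Z_s|\ge x,\ \langle Z\rangle_{T'}\le q\Big)\le2\exp\Big(-\frac{x^2}{2(q+ax)}\Big).$$
Take $x=\varepsilon/2$ and sum over the $2L$ test functions. For some $c=c(d,T',L,\varepsilon)>0$, condition (4) then holds on $G\cap H_\beta$ outside an event of $\mathbb P^b$-probability at most $e^{-cm}$. Lemma 3 and (9) complete the proof. ∎

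## 5. Proof of the theorem

The constants $c_0,\eta,T,r_*,\gamma$ below are chosen in that order and depend only on $d$ and $\epsilon$. We then fix $K$ large enough for the finitely many requirements that arise. Finally we take any $\alpha<\alpha_0(d,K)$ and choose $\Lambda$ and $\sigma$ by Lemma 4 with horizon $T$.

**Step 1: crossings of the boundary of $\mathcal O$ are exponentially rare.** Choose $\gamma_0>0$ smaller than the distance from the compact set $\Phi_1(\overline{\mathcal O})$ to the complement of $\mathcal O$. The set $\mathcal O$ is rotation invariant. So on $\mathcal E(1,0,\gamma_0)$, if $\mu_0\in\mathcal O$ then $\mu_1\in\mathcal O$.

By Proposition 5 and (8), there is $c_0\in(0,\frac12)$, depending only on $d$, such that for large $n$
$$\mathbb P(\mu_0\in\mathcal O,\ \mu_1\notin\mathcal O)\le e^{-c_0m}.$$
By stationarity, $\mathbb P(\mu_0\notin\mathcal O,\ \mu_1\in\mathcal O)$ has the same value. Summing over unit time steps gives
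$$\mathbb P(\mu_0\notin\mathcal O,\ \mu_T\in\mathcal O)\le Te^{-c_0m}.\tag{14}$$

**Step 2: the stationary law avoids the uniform measure.** Choose $\eta\in(0,\frac12]$ with $2C_1\eta^2\le c_0/4$, and take $b$ and $T$ from Lemma 2. By (12),
$$\mathbb P^b(E)\le e^{c_0m/4}\,\mathbb P(E)^{1/2}$$
for every event $E$. Hence both $G^c$ and the event in (14) have $\mathbb P^b$-probability tending to zero.

By continuity there is $r_*>0$ with the following property. If $D(\nu,\mathfrak u)\le r_*$, then $\nu\notin\mathcal O$, and the closed $r_*$-ball around $\Phi^b_T\nu$ lies in $\mathcal O$.

Apply Proposition 5 with $(T,b,r_*)$. Since $\mathbb P^b$ and $\mathbb P$ agree at time $0$,
$$\mathbb P\big(D(\mu_0,\mathfrak u)\le r_*\big)\le\mathbb P^b(\mu_0\notin\mathcal O,\ \mu_T\in\mathcal O)+\mathbb P^b(G^c)+\mathbb P(H_\beta^c)+e^{-cm}\longrightarrow0.\tag{15}$$

**Step 3: proof of (b).** Let $\epsilon'=\min(\epsilon,r_*)$ and $\Delta=V-V\circ\Phi_1\ge0$. By Lemma 2 and compactness, there is $\Delta_0>0$ such that
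$$\Delta(\nu)\ge\Delta_0\quad\text{whenever}\quad D(\Phi_1\nu,\mathcal W\cup\{\mathfrak u\})\ge\epsilon'/2.$$
Choose $\gamma\in(0,\epsilon'/4)$ such that $|V(\nu)-V(\tilde\nu)|\le\epsilon\Delta_0$ whenever $D(\nu,\tilde\nu)\le\gamma$. By Proposition 5 and (8),
$$\mathbb P\big(\mathcal E(1,0,\gamma)\cap H_{1/2}\big)\to1.\tag{16}$$
Stationarity and the rotation invariance of $V$ now give
$$\mathbb E\Delta(\mu_0)=\mathbb E\big[V(\mu_1)-V(\Phi_1\mu_0)\big]\le\epsilon\Delta_0+o(1).$$
By Markov's inequality and (16), $D(\mu_1,\mathcal W\cup\{\mathfrak u\})<\epsilon'$ with probability at least $1-\epsilon-o(1)$. Since $\mu_1$ has the law of $\mu_0$, (15) rules out $\mathfrak u$. This proves (b).

**Step 4: proof of (a).** Let $X_j$ be the fraction of queues of length $j$. By exchangeability,
$$\operatorname{Var}X_j=\operatorname{Cov}\big(1_{\{Q_1=j\}},1_{\{Q_2=j\}}\big)+O(1/n).$$
Suppose (a) fails. Along a subsequence, $(X_1,\dots,X_K)$ then converges in probability to a deterministic vector. By (8), the coordinates of this vector sum to at least $\alpha\delta/2>0$. So $\mu_0$ converges in probability to a deterministic $\mu^*\in\mathcal P$.

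By (15), $D(\mu^*,\mathfrak u)\ge r_*$. By stationarity,
$$\mathbb E\int_0^1D(\mu_s,\mu^*)\,ds\to0 .$$

Let $s_0=2\pi/\omega$ be the period of the rotation. On $H_{1/2}$ we have $h/C\le s_0\le Ch$. The map $\Phi$ is uniformly continuous on $[0,1]\times\mathcal P$. So we may require $K$ to be so large that, on $H_{1/2}$, we have $s_0\le1$ and $D(\Phi_s\nu,\nu)\le\gamma$ for all $\nu$ and all $s\le s_0$.

The average of $R_{\omega s}\mu_0$ over $s\in[0,s_0]$ is exactly $\mathfrak u$. The metric $D$ is convex and bounded by $2\pi$. Hence, on the event in (16),
$$D(\mathfrak u,\mu^*)\le\frac1{s_0}\int_0^{s_0}D(R_{\omega s}\mu_0,\mu^*)\,ds\le2\gamma+\frac1{s_0}\Big(\frac{2\pi}n+\int_0^1D(\mu_s,\mu^*)\,ds\Big).$$
Letting $n\to\infty$ along the subsequence gives $D(\mathfrak u,\mu^*)\le2\gamma<r_*$. This contradiction proves (a). ∎

## References

1. L. Bertini, G. Giacomin, K. Pakdaman. Dynamical aspects of mean field plane rotators and the Kuramoto model. *J. Stat. Phys.* 138 (2010).
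2. O. Boxma, G. Koole, I. Mitrani. A two-queue polling model with a threshold service policy. *Proc. MASCOTS* (1995).
3. M. Bramson, Y. Lu, B. Prabhakar. Randomized load balancing with general service time distributions. *Proc. ACM SIGMETRICS* (2010), 275–286.
4. M. Bramson, Y. Lu, B. Prabhakar. Asymptotic independence of queues under randomized load balancing. *Queueing Syst.* 71 (2012), 247–292. See [13] for the FIFO form of the ansatz.
5. P. Brémaud. *Point Processes and Queues: Martingale Dynamics.* Springer, 1981.
6. A. Budhiraja, E. Friedlander. Diffusion approximations for load balancing mechanisms in cloud storage systems. arXiv preprint, June 2017.
7. M. Freidlin, A. Wentzell. *Random Perturbations of Dynamical Systems.* Springer, 1984.
8. S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. *Ann. Statist.* 23 (1995).
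9. J. Goodman. Stability of the Kuramoto–Sivashinsky and related systems. *Comm. Pure Appl. Math.* 47 (1994).
10. C. Graham. Chaoticity on path space for a queueing network with selection of the shortest queue among several. *J. Appl. Probab.* 37 (2000).
11. L. Kleinrock. *Queueing Systems, Volume II.* Wiley, 1976.
12. Y. Kuramoto. *Chemical Oscillations, Waves, and Turbulence.* Springer, 1984.
13. M. Bramson, Y. Lu, B. Prabhakar. Decay of tails at equilibrium for FIFO join the shortest queue networks. *Ann. Appl. Probab.* 23 (2013), 1841–1878.
14. M. Mitzenmacher. The power of two choices in randomized load balancing. *IEEE Trans. Parallel Distrib. Syst.* 12 (2001).
15. A. Rybko, S. Shlosman, A. Vladimirov. Spontaneous resonances and the coherent states of the queuing networks. arXiv:0708.3073.
16. S. Shneer, A. Stolyar. Large-scale parallel server system with multi-component jobs. arXiv:2006.11256.
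17. B. Van Houdt. Global attraction of ODE-based mean field models with hyperexponential job sizes. arXiv:1811.05239.
18. N. Vvedenskaya, R. Dobrushin, F. Karpelevich. Queueing system with selection of the shortest of two queues: an asymptotic approach. *Probl. Inf. Transm.* 32 (1996).
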